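\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[A short proof of Wang's theorem]{Contractible $3$-manifolds and positive scalar curvature: a short proof of Wang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Wang showed that $\R^3$ is the only contractible $3$-manifold with trivial fundamental group at infinity that carries a complete metric of positive scalar curvature. We give a short proof. An elementary covering lemma selects one point in each of a sequence of least-area discs, and the intrinsic limit based at these points is a single proper plane whose end is non-trivial in $\pi_1^\infty$. Handlebodies, the loop theorem and minimal laminations are not needed.
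\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of J.~Wang's paper \cite{W2}. That theorem addresses the following problem.

\vspace{2mm}

\noindent\textbf{Question:} \emph{Apart from $\R^3$, can a contractible $3$-manifold carry a complete metric of positive scalar curvature?}

\vspace{2mm}

When the scalar curvature has a positive lower bound, the answer is no, by work of Gromov--Lawson \cite{GL} and Chang--Weinberger--Yu \cite{CWY}. Without such a bound, Wang \cite{W1} ruled out the contractible manifolds of genus one, such as the Whitehead manifold. He then extended this result by means of the fundamental group at infinity $\pi_1^\infty$ (see Section 2.1).

\begin{theorem}[Wang \cite{W2}]\label{A}
Let $(M,g)$ be a complete contractible $3$-manifold whose scalar curvature is positive. If $\pi_1^\infty(M)$ is trivial, then $M$ is homeomorphic to $\R^3$.
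\end{theorem}

Later work aims at removing the hypothesis on $\pi_1^\infty$. This was announced in Wang's preprint \cite{W3}. It was carried out under extra geometric assumptions by Chodosh--Lai--Xu \cite{CLX} and Yan--Zhu \cite{YaZ}, and in general in a recent preprint of You--Zhang \cite{YoZ}. Their proof still rests on Wang's method: they exhaust $M$ by domains bounded by spheres or tori, and appeal to \cite{W1,W2} in the case of tori.

\vspace{2mm}

\emph{1.1 Trivial planes.} Let $K\subset M$ be compact and let $u:\R^2\to M$ be a proper map. For large $t$, the loops
\[
c_t(\theta):=u(t\cos\theta,t\sin\theta)
\]
avoid $K$ and are homotopic to one another in $M\setminus K$. Following \cite{W3}, we call $u$ \emph{trivial for $K$} if they are null-homotopic in $M\setminus K$. This always holds when $\pi_1^\infty(M)$ is trivial (see Lemma \ref{end}). We deduce Theorem \ref{A} from the next statement.

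\begin{theorem}\label{B}
Let $(M,g)$ be a complete simply connected $3$-manifold of positive scalar curvature and $K\subset M$ a non-empty compact set. Assume that every proper stable minimal immersion $\R^2\to M$ is trivial for $K$. Then there is a compact set $K'\supset K$ such that every loop in $M\setminus K'$ is null-homotopic in $M\setminus K$.
\end{theorem}

\emph{1.2 The idea of the proof.} Take loops $\gamma_j$ which go to infinity and are not null-homotopic in $M\setminus K$, and span them by least-area discs. These discs may pass through $K$ in more and more sheets. For this reason the limit taken in \cite{W2} is a lamination, and much of that paper serves to control all of its leaves at once.

We follow only one sheet. Roughly, a point at which a disc meets $K$ is \emph{removable} if it lies in a sub-disc whose boundary is null-homotopic in $M\setminus K$, and which is far, \emph{in the intrinsic distance}, from the other points mapped to $K$. If all points were removable, the whole disc could be redefined so as to miss $K$. So each disc has a non-removable point $p_j$. The intrinsic limit of the discs based at $p_j$ is one complete stable minimal surface, and positive scalar curvature makes it a proper plane. If this plane were trivial for $K$, then $p_j$ would be removable for large $j$.

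\vspace{2mm}

\emph{1.3 Relation to earlier work.} The use of stable minimal surfaces in this setting goes back to Schoen--Yau \cite{SY} and Gromov--Lawson \cite{GL}. From \cite{W1,W2} we take three ideas: to solve the Plateau problem for a metric altered far from $K$, to obtain properness from the integrability of the scalar curvature, and to read an element of $\pi_1^\infty$ off the end of a plane. Lemma \ref{plane} is known (compare \cite[Theorem 5.5]{W2} and \cite[Theorem 1.2]{BC}). We prove it with Pogorelov's radial test functions \cite{Po}, in the manner of \cite{CM,BC}.

The closest predecessor of Theorem \ref{B} is in \cite{W3}, where the same reduction is made for embedded planes in contractible manifolds. The argument there uses handlebodies, the loop theorem, an inductively constructed family of discs, a local area estimate and a limit lamination. What is new here is the choice of base points by Lemma \ref{cover}, an argument of Vitali type, together with the intrinsic limit. These replace Property (H), the Vanishing property and the finiteness arguments of \cite[Sections 3, 4 and 6--8]{W2}.

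\vspace{2mm}

\emph{1.4 The plan of this paper.} Section 2 fixes the definitions and states the classical results that we quote. Section 3 contains the covering lemma. In Section 4, we construct the discs and study their limits. Both theorems are proved in Section 5.

\section{Background}

Throughout, $M$ is a smooth connected $3$-manifold without boundary, and $D$ is the open unit disc in $\R^2$.

\subsection{Topology at infinity}

We call $M$ \emph{simply connected at infinity} if each compact set $K$ lies in a compact set $K'$ such that all loops in $M\setminus K'$ are null-homotopic in $M\setminus K$. In view of the Poincar\'e conjecture, proved by Perelman (see \cite{MT}), the classical characterization of $\R^3$ reads as follows.

\begin{theorem}[\cite{Ed,HP,St}]\label{R3}
A contractible $3$-manifold which is simply connected at infinity is homeomorphic to $\R^3$.
\end{theorem}

The \emph{fundamental group at infinity} $\pi_1^\infty(M)$ is the inverse limit of the groups $\pi_1(M\setminus C)$ over the compact sets $C\subset M$, with base points moved along a proper ray. No ray is singled out in \cite{W2}, so triviality refers to all rays. The hypothesis is spelled out there without base points \cite[Remark 2.4]{W2}:
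\begin{itemize}
\item[$(\ast)$] if $K$ is compact, and a sequence of loops going to infinity lies in one free homotopy class of $M\setminus K$, then this class is trivial.
\end{itemize}
The hypothesis enters our proof only through the next lemma, which holds for either formulation.

\begin{lemma}\label{end}
If $\pi_1^\infty(M)$ is trivial, then every proper map $u:\R^2\to M$ is trivial for every compact set $K$.
\end{lemma}

\begin{proof}
Given a compact set $C$, there is $t_0$ such that $u$ maps $\{|x|\geq t_0\}$ into $M\setminus C$. The loops $c_t$ with $t\geq t_0$ are therefore homotopic in $M\setminus C$, with base points moving along the proper ray $t\mapsto u(t,0)$. So they define an element of the inverse limit, whose component in $\pi_1(M\setminus K)$ is the class of $c_t$ for large $t$. Hence this class is trivial. If one starts from $(\ast)$, it suffices to apply it to the loops $c_n$, for large integers $n$.
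\end{proof}

\subsection{Minimal surfaces}

Let $(M,g)$ be complete and orientable, with scalar curvature $\kappa=\operatorname{tr}\Ric$. An immersed surface $u:S\to M$ always carries the induced metric $u^*g$, and $B(x,r)$ denotes an open \emph{intrinsic} ball in $S$. We write $G$ for the Gauss curvature, $A$ for the second fundamental form and $\nu$ for a unit normal.

An orientable minimal surface is \emph{stable} if $\int_S(|A|^2+\Ric(\nu,\nu))f^2\leq\int_S|\nabla f|^2$ for all compactly supported Lipschitz functions $f$. The Gauss equation gives $|A|^2+\Ric(\nu,\nu)=\frac12\kappa+\frac12|A|^2-G$. Thus stability implies
\begin{equation}\label{stab}
\frac12\int_S\kappa f^2\leq\int_S\big(|\nabla f|^2+Gf^2\big).
\end{equation}

\begin{theorem}[Morrey \cite{Mo}, Osserman \cite{Os}, Gulliver \cite{Gu}]\label{plateau}
Let $U$ be a complete Riemannian $3$-manifold which, outside a compact set, is the Riemannian product of a closed surface and a half-line. Then each smooth embedded null-homotopic circle $\gamma\subset U$ bounds a disc of least area. This is a continuous map $\overline D\to U$ which sends $\partial D$ homeomorphically onto $\gamma$ and is a smooth stable minimal immersion on $D$.
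\end{theorem}

\begin{theorem}[Schoen {\cite[Theorem 3]{Sc}}]\label{schoen}
For each compact set $C\subset M$ there is a constant $\Lambda$ with the following property. If $u:S\to M$ is a stable minimal immersion, $u(x)\in C$ and $B(x,1)$ is relatively compact in $S$, then $|A|\leq\Lambda$ on $B(x,1/2)$.
\end{theorem}

We use this bound in the usual way. In normal coordinates at $u(x)$, a neighborhood of $x$ in $B(x,1)$ is a graph of small slope over a disc of fixed radius in the tangent plane, and elliptic estimates bound all derivatives of the graph. Consequently:
\begin{itemize}
\item[(a)] the area of $B(x,1)$ and the injectivity radius of $S$ at $x$ have positive lower bounds depending only on $C$ and $g$;
\item[(b)] at $x$, the curvature $G$ and each covariant derivative of $G$ and of $u$ have bounds depending only on $C$, $g$ and the order of the derivative.
\end{itemize}

\subsection{Intrinsic geometry of surfaces}

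\begin{theorem}[Cheeger--Gromov compactness, see {\cite[Chapter 5]{MT}}]\label{CG}
Let $(S_j,h_j,p_j)$ be pointed connected Riemannian surfaces. Assume that for each $s>0$ and all large $j$, the ball $B(p_j,s)$ is relatively compact. Assume also that on this ball, uniformly in $j$, the injectivity radius is bounded away from zero, and the curvature and each of its covariant derivatives are bounded.

Then, along a subsequence, there are a complete connected pointed surface $(\Sigma,h,p)$, open sets $\Omega_j\ni p$ exhausting $\Sigma$, and embeddings $\phi_j:\Omega_j\to S_j$ with $\phi_j(p)=p_j$, such that $\phi_j^*h_j\to h$ smoothly on compact sets.
\end{theorem}

\begin{theorem}[Fiala \cite{Fi}, Hartman \cite{Ha}, Shiohama--Tanaka \cite{ShT}]\label{fiala}
Let $\Sigma$ be a complete connected non-compact orientable surface and $p\in\Sigma$. The length $L(t)$ of $\partial B(p,t)$ and the Euler characteristic $\chi(t)$ of $B(p,t)$ are defined for almost every $t>0$, and satisfy
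\[
L(t)\leq\int_0^t\Big(2\pi\chi(s)-\int_{B(p,s)}G\Big)\,ds .
\]
\end{theorem}

This is the Gauss--Bonnet formula for geodesic balls, with the cut locus taken into account; see \cite[Section 2.1]{BC} for a summary.

\section{Removable Points}

In this section, $K\subset M$ is compact and $u:\overline D\to M$ is a continuous map which is an immersion on $D$ and satisfies $u(\partial D)\cap K=\emptyset$. The set $X:=u^{-1}(K)$ is then a compact subset of $D$.

\begin{definition}\label{rem}
A point $p\in X$ is \emph{removable} if there are a number $r>0$ and an embedded closed disc $\Delta\subset D$ such that
\begin{enumerate}
\item $\Delta\subset B(p,r)$;
\item $X\cap B(p,3r)\subset\Int\Delta$;
\item the loop $u|_{\partial\Delta}$ is null-homotopic in $M\setminus K$.
\end{enumerate}
\end{definition}

Note that no bound on $r$ is required.

\begin{lemma}\label{cover}
If every point of $X$ is removable, then $u|_{\partial D}$ is null-homotopic in $M\setminus K$.
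\end{lemma}

\begin{proof}
Choose a radius and a disc for each point of $X$. By (2), the interiors of these discs cover $X$. Take a finite subcover $\Int\Delta_1,\dots,\Int\Delta_n$ with $n$ as small as possible, and let $p_a$ and $r_a$ be the point and the radius belonging to $\Delta_a$.

These closed discs are pairwise disjoint. Indeed, suppose that $\Delta_a$ meets $\Delta_b$, where $a\neq b$ and $r_b\leq r_a$. By (1) and the triangle inequality,
\[
\Delta_b\subset B(p_a,r_a+2r_b)\subset B(p_a,3r_a).
\]
Then (2) gives $X\cap\Delta_b\subset\Int\Delta_a$. So $\Delta_b$ can be dropped from the cover, against the choice of $n$.

On each $\Delta_a$, replace $u$ by a map into $M\setminus K$ with the same boundary values, which exists by (3). The result is a continuous map $\overline D\to M\setminus K$ equal to $u$ on $\partial D$.
\end{proof}

\section{Minimal Discs and their Limits}

In this section, $(M,g)$ is complete and simply connected, hence orientable. We fix a non-empty compact set $K\subset M$ and consider the compact sets
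\[
K_s:=\{x\in M : d(x,K)\leq s\}.
\]

\subsection{Minimal discs}

\begin{lemma}\label{disc}
Let $j\geq1$ and let $\gamma_j\subset M\setminus K_j$ be a smooth embedded circle. There is a continuous map $u_j:\overline D\to M$ which parametrizes $\gamma_j$ on $\partial D$, is an immersion on $D$, and has the following property. For each $q\in u_j^{-1}(K)$, the ball $B_j(q,j)$ is relatively compact in $D$, and $u_j$ is stable minimal on it. Here $B_j$ denotes balls for the metric $u_j^*g$.
\end{lemma}

\begin{proof}
Choose a compact connected smooth domain $N\subset M$ whose interior contains $K_j$ and a null-homotopy of $\gamma_j$. Let $U\subset M$ be the union of $N$ and an open outer collar of $\partial N$. Extend $g|_N$ to a complete metric on $U$ which is a product outside a compact set. Theorem \ref{plateau} provides a least-area disc $u_j:\overline D\to U\subset M$ for this metric.

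If $u_j(q)\in K$, then $B_j(q,j)$ lies in $u_j^{-1}(K_j)$. This is a compact subset of $D$, because $\gamma_j$ misses $K_j$. The two metrics agree near $K_j$, so $u_j$ is stable minimal for $g$ on $B_j(q,j)$.
\end{proof}

\subsection{Pointed limits}

\begin{lemma}\label{limit}
For each $j\geq1$, let $u_j$ be as in Lemma \ref{disc} and let $p_j\in u_j^{-1}(K)$. Along a subsequence, there are
\begin{itemize}
\item a stable minimal immersion $u:\Sigma\to M$ of a complete, connected, non-compact, orientable surface, and a point $p\in\Sigma$;
\item open sets $\Omega_j\ni p$ exhausting $\Sigma$, and embeddings $\phi_j:\Omega_j\to D$ with $\phi_j(p)=p_j$,
\end{itemize}
such that $u_j\circ\phi_j\to u$ smoothly on compact sets. Moreover, for each $s>0$ and all large $j$,
\begin{equation}\label{balls}
\phi_j(B(p,s))\subset B_j(p_j,2s)\qquad\text{and}\qquad B_j(p_j,s)\subset\phi_j(B(p,2s)).
\end{equation}
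\end{lemma}

\begin{proof}
If $j>s+1$, then Theorem \ref{schoen} applies at every point of $B_j(p_j,s)$, with $S=B_j(p_j,j)$ and $C=K_s$. By (a) and (b), the surfaces $(D,u_j^*g,p_j)$ satisfy the hypotheses of Theorem \ref{CG}, which gives $\Sigma$, $p$ and $\phi_j$. By (b) and the Arzel\`a--Ascoli theorem, a subsequence of $u_j\circ\phi_j$ converges smoothly on compact sets to an isometric immersion $u$.

Every compact domain of $\Sigma$ embeds in $D$, so $\Sigma$ is orientable and non-compact. Minimality passes to the limit. So does stability, since it is tested on compactly supported functions.

For large $j$, the map $\phi_j$ multiplies lengths in the compact ball $\overline{B(p,2s)}$ by factors between $1/2$ and $2$. This gives the first inclusion in \eqref{balls}. A path from $p_j$ which leaves $\phi_j(B(p,2s))$ begins with the image of a path from $p$ to $\partial B(p,2s)$, so its length is at least $s$. This gives the second inclusion.
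\end{proof}

\subsection{The limit is a proper plane}

The sign of the scalar curvature is used only in the following lemma.

\begin{lemma}\label{plane}
Assume that $\kappa>0$. Let $u:\Sigma\to M$ be a stable minimal immersion of a complete, connected, non-compact, orientable surface. Then $\Sigma$ is diffeomorphic to $\R^2$ and $u$ is proper.
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{$\kappa$ is integrable on $\Sigma$.}

Fix $p\in\Sigma$. For $\rho>0$, put $f_\rho:=\max\{1-d_\Sigma(p,\cdot)/\rho,\,0\}$. The coarea formula and Fubini's theorem give
\begin{gather*}
\int_0^\rho L(t)\,dt=\Area B(p,\rho)=\rho^2\int_\Sigma|\nabla f_\rho|^2,\\
\int_0^\rho(\rho-s)\Big(\int_{B(p,s)}G\Big)ds=\frac{\rho^2}{2}\int_\Sigma Gf_\rho^2 .
\end{gather*}
Integrate the inequality of Theorem \ref{fiala} over $0<t<\rho$ and multiply by $2/\rho^2$. Together with \eqref{stab}, this yields
\begin{equation}\label{key}
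\frac12\int_\Sigma\kappa f_\rho^2\leq\int_\Sigma\big(2|\nabla f_\rho|^2+Gf_\rho^2\big)\leq\frac{4\pi}{\rho^2}\int_0^\rho(\rho-s)\chi(s)\,ds .
\end{equation}
Each ball $B(p,s)$ is a connected open surface. Hence $\chi(s)\leq1$, with equality only if the ball is a disc. The right side of \eqref{key} is therefore at most $2\pi$. As $\rho\to\infty$, the functions $f_\rho$ increase to $1$, and we obtain $\int_\Sigma\kappa\leq4\pi$.

\vspace{2mm}

\noindent\textbf{Step 2:} \emph{$\Sigma$ is a plane.}

Suppose that some ball $B(p,s_0)$ contains a loop which is not null-homotopic in $\Sigma$. Then $\chi(s)\leq0$ for $s\geq s_0$, and the right side of \eqref{key} is at most $4\pi s_0/\rho$. Letting $\rho\to\infty$ gives $\int_\Sigma\kappa\leq0$, which is impossible. So $\Sigma$ is simply connected. Being non-compact, it is diffeomorphic to $\R^2$.

\vspace{2mm}

\noindent\textbf{Step 3:} \emph{$u$ is proper.}

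Suppose that $C\subset M$ is compact and that the closed set $u^{-1}(C)$ is not. Since $\Sigma$ is complete, $u^{-1}(C)$ is unbounded. So it contains the centers of infinitely many disjoint balls of radius $1$. By (a), their areas have a common positive lower bound. They are mapped into the closed $1$-neighborhood of $C$, on which $\kappa$ has a positive minimum. Hence $\int_\Sigma\kappa=\infty$, contrary to Step 1.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that no such $K'$ exists. Then, for each $j\geq1$, some loop $\gamma_j$ in $M\setminus K_j$ is not null-homotopic in $M\setminus K$. After a small perturbation, $\gamma_j$ is smooth and embedded. Let $u_j$ be the disc given by Lemma \ref{disc}. By Lemma \ref{cover}, there is a point
\[
p_j\in X_j:=u_j^{-1}(K)\quad\text{which is not removable.}
\]

Apply Lemma \ref{limit} with these base points. By Lemma \ref{plane}, we may identify the limit surface $\Sigma$ with $\R^2$, and the stable minimal immersion $u:\Sigma\to M$ is proper. By hypothesis, $u$ is trivial for $K$. So a large round closed disc $\Delta\subset\R^2$ satisfies
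\[
u^{-1}(K_1)\subset\Int\Delta,\qquad u|_{\partial\Delta}\text{ is null-homotopic in }M\setminus K .
\]
Fix $r>0$ with $\Delta\subset B(p,r/2)$. We check that, for large $j$, the point $p_j$, the radius $r$ and the disc $\phi_j(\Delta)$ satisfy the three conditions of Definition \ref{rem}.

\begin{enumerate}
\item The first inclusion in \eqref{balls} gives $\phi_j(\Delta)\subset B_j(p_j,r)$.

\item For large $j$, the maps $u_j\circ\phi_j$ and $u$ are at distance less than $1$ on $B(p,6r)$. Let $y\in X_j\cap B_j(p_j,3r)$. By the second inclusion in \eqref{balls}, $y=\phi_j(x)$ for some $x\in B(p,6r)$. Since $u_j(y)\in K$, we have $u(x)\in K_1$. Thus $x\in\Int\Delta$ and $y\in\Int\phi_j(\Delta)$.

\item The loops $u_j\circ\phi_j|_{\partial\Delta}$ converge uniformly to $u|_{\partial\Delta}$, which lies in the open set $M\setminus K$. For large $j$ they are homotopic to it in $M\setminus K$, and hence null-homotopic there.
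\end{enumerate}
So $p_j$ is removable for large $j$, which contradicts its choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{end}, the hypothesis of Theorem \ref{B} holds for every non-empty compact set $K\subset M$. Hence $M$ is simply connected at infinity. By Theorem \ref{R3}, it is homeomorphic to $\R^3$.
\end{proof}

\end{document}
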